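\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{subs}[subsection]{}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Fp}{\overline{\mathbb F}_p}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\Wedge}{{\textstyle\bigwedge}}
\DeclareMathOperator{\coreg}{coreg}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\codim}{codim}
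\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{tr.deg}

\title{Complements on Fano hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A general Fano hypersurface of degree $d\ge n/2+2n^{2/3}$ in $\PP^n$ is
proved to have coregularity $d-2$. This solves a problem of J.~Moraga for
asymptotically one half of the Fano degrees.
\end{abstract}
\maketitle

\section*{\bf Introduction}
A complement on a Fano variety $X$ is a boundary $D$ for which $(X,D)$ is a
log canonical Calabi--Yau pair. V.~V.~Shokurov \cite[\S 7]{Sh} measured how
degenerate such a pair is by its regularity, the dimension of its dual
complex. The largest regularity of a complement is denoted by $\reg X$, and
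$\coreg X=\dim X-1-\reg X$ is called the coregularity of $X$ \cite{Mor}.
This number governs the indices of complements \cite{FFMP}. One complement
suffices to bound it from above, but a lower bound requires control of all
plurianticanonical divisors at once. For del Pezzo surfaces and smooth Fano
threefolds the coregularity is studied in \cite{ALP}, \cite{LT}.
\par
J.~Moraga \cite{Mor} posed the problem of finding the coregularity of a
general hypersurface $X\subset\PP^n$ of degree $d$. For $2\le d\le n$ a sum
of $n+1-d$ general hyperplane sections shows that $\coreg X\le d-2$. Little
is known in the other direction. For a general quartic threefold
$\coreg X\ge 1$ by \cite{ALP}. For $d=n\ge 6$ the equality $\coreg X=d-2$
follows from the theorem of A.~V.~Pukhlikov on divisorial canonicity
\cite{Puk}. As far as we know, no positive lower bound has been proved for
hypersurfaces of large Fano index.
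\par
The main result of this paper (theorem \ref{main}) states that for a general
$X$
$$
\coreg X=d-2\qquad\text{if}\qquad \frac n2+2n^{2/3}\le d\le n.
$$
Thus the Fano index may grow up to $n/2-o(n)$. More precisely, every log
canonical centre of every complement has dimension at least $d-2$, and the
centres of dimension $d-2$ are linear sections. Some lower bound on $d$ is
necessary (example \ref{ex}). We do not solve the problem for all degrees,
see point \ref{open}.
\par
In \S 2 the centres of dimension greater than $\frac12\dim X$ are treated by
adjunction and by lifting a section along a Koszul complex. In \S 3 the
other centres are excluded on a very general hypersurface. There we first
pass from a special point to a general point of a linear section, in the
spirit of E.~Riedl and D.~Yang \cite{RY}, and then count jets modulo the
Frobenius power of the maximal ideal (cf.\ \cite{MS}). In \S 4 the
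boundedness of complements carries the result over to a Zariski open set of
hypersurfaces.

\section{\bf Preliminary facts and results}
The ground field is $\CC$ unless a reduction modulo $p$ is made. We use the
terminology of \cite{KM}; lc and klt stand for log canonical and Kawamata
log terminal. The locus where a pair $(X,D)$ is not klt is denoted by
$\Nklt(X,D)$, and $H$ denotes the hyperplane class and its pull-backs. A
complex point of a variety is \emph{generic over} a subfield $K\subset\CC$
if it lies in no proper closed subset defined over $K$.

\begin{definition}\label{def1}
Let $X$ be a smooth Fano variety. An effective $\QQ$-divisor $D$ is an
\emph{$N$-complement} if $(X,D)$ is lc and $N(K_X+D)\sim 0$. It is a
\emph{$\QQ$-complement} if this holds for some $N$. Take a log resolution
$\pi\colon Y\to X$ and write $K_Y+D_Y=\pi^*(K_X+D)$. Then $\coreg(X,D)$ is
the least dimension of a non-empty intersection of components of $D_Y$ with
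coefficient $1$ (it is $\dim X$ if there are none). The number $\coreg X$ is
the minimum of $\coreg(X,D)$ over all $\QQ$-complements.
\end{definition}

\begin{remark}\label{rem1}
Each component of such an intersection maps onto an lc centre. So if all lc
centres of $(X,D)$ have dimension at least $w$, where $w\le\dim X$, then
$\coreg(X,D)\ge w$.
\end{remark}

The next theorem is a consequence of Birkar's boundedness of complements
\cite[theorem 1.7]{Bir}.

\begin{theorem}\cite[theorem 3.5]{BLX}\label{bounded}
For every $m$ there is $N$ with the following property. If $X$ is a smooth
Fano variety of dimension $m$ and a divisor over $X$ is an lc place of a
$\QQ$-complement, then it is an lc place of an $N$-complement.
\end{theorem}

\begin{theorem}\cite{Kaw}, \cite[theorem 4.1]{FG}\label{subadj}
Let $W$ be a minimal lc centre of a projective lc pair $(X,D)$. Then $W$ is
normal, and there is an effective $\QQ$-divisor $\Delta$ such that
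$(W,\Delta)$ is klt and $(K_X+D)|_W\sim_{\QQ}K_W+\Delta$.
\end{theorem}

\begin{lemma}\label{vanish}
Let $(W,\Delta)$ be a projective $\QQ$-factorial klt pair and let $M$ be an
integral Weil divisor such that $-M-\Delta$ is nef and big. Then
$H^i(W,\OO(M))=0$ for $i<\dim W$.
\end{lemma}
\begin{proof}
The sheaf $\OO(M)$ is Cohen--Macaulay \cite[corollary 5.25]{KM}. Hence the
group is dual to $H^{\dim W-i}(W,\OO(K_W-M))$, which is zero by the
Kawamata--Viehweg theorem.
\end{proof}

In characteristic $p$ we write $\mm^{[p]}$ for the ideal generated by the
$p$-th powers of the elements of an ideal $\mm$.

\begin{lemma}\label{modp}
Let $P$ be a smooth point of a variety $X$, with maximal ideal $\mm$. Let
$0\ne g\in\mm$ have log canonical threshold $\lambda$ at $P$, and let
$h_1,\dots,h_k\in\mm$ vanish on $\Nklt(X,\lambda\Div g)$ near $P$. Fix
$\varepsilon>0$. Then these data have a model over a finitely generated
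subring $R\subset\CC$ such that after any specialization $R\to\Fp$ there is
a product $G=g^{\nu}h_1^{\beta_1}\cdots h_k^{\beta_k}$ with
$$
\nu\le\lambda p,\qquad \sum\beta_i\le\varepsilon p,\qquad
G\notin\mm^{[p]},\qquad h_iG\in\mm^{[p]}\ \text{ for all }i.
$$
\end{lemma}
\begin{proof}
Let $E$ be a divisor on a log resolution which computes the threshold at
$P$, and let $\alpha=\lambda\ord_Eg$ be its log discrepancy over $X$. The
centre of $E$ contains $P$, and $\ord_Eh_i\ge 1$. We take $R$ so large that
these facts persist under specialization. Choose $0<\lambda'<\lambda$ with
$(\lambda-\lambda')\ord_Eg<\varepsilon/2$.
\par
By \cite[theorem 6.8]{HY} (see also \cite[theorem 3.4]{MTW}), after
localizing $R$ the $F$-pure threshold at $P$ of every specialization of $g$
exceeds $\lambda'$. If $g^i\in\mm^{[p]}$, then
$g^{ip^{e-1}}\in\mm^{[p^e]}$ for all $e$, and this threshold is at most
$i/p$. Hence $g^\nu\notin\mm^{[p]}$ for $\nu=\lfloor\lambda'p\rfloor$.
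\par
On the other hand, if $\varphi\in\OO_{X,P}$ and $\ord_E\varphi\ge p\alpha$,
then $\varphi\in\mm^{[p]}$ (cf.\ \cite[theorem 3.3]{HW}). Indeed, a local
generator $\omega$ of $\omega_X$ has order $\alpha$ along $E$ as a
logarithmic form. The Cartier operator $C$ takes a logarithmic form of order
$j$ to one of order at least $j/p$. So for every $\psi\in\OO_{X,P}$ the
function $C(\psi\varphi\omega)/\omega$ vanishes along $E$, and therefore at
$P$. This means that $\varphi\in\mm^{[p]}$.
\par
Invert in $R$ all primes $p\le 2\ord_Eg/\varepsilon$. If
$\sum\beta_i>\varepsilon p$, then
$\ord_E(g^\nu h^\beta)\ge(\lambda'p-1)\ord_Eg+\varepsilon p\ge p\alpha$. It
remains to take $\beta$ with $g^\nu h^\beta\notin\mm^{[p]}$ and with
$\sum\beta_i$ maximal.
\end{proof}

\section{\bf Log canonical centres of large dimension}
No generality assumption is needed in this section.

\begin{theorem}\label{large}
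Let $X\subset\PP^n$ be a smooth hypersurface of degree $d\ge 3$ and let
$(X,D)$ be an lc pair with $D\sim_{\QQ}bH$. Let $W$ be a minimal lc centre
of dimension $w$ and of codimension $s$ in $X$. Assume that $w>s$. Then
\begin{enumerate}
\item $s\le b$;
\item if $s=b$, then $W$ has canonical singularities and is the intersection
of $X$ with a linear subspace of codimension $s$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that $s\ge b$. We must prove that $s=b$ and describe $W$. Take
$\Delta$ from theorem \ref{subadj} and a small $\QQ$-factorialization
$(W',\Delta')\to(W,\Delta)$ \cite[corollary 1.4.3]{BCHM}. Write $\PP^n$ as
the space of lines in a vector space $V$. Let $\TT\subset V\otimes\OO$ be
the pull-back to $W'$ of the bundle of tangent spaces to the cone over $X$.
The partial derivatives of the equation of $X$ give an exact sequence of
vector bundles
$$
0\longrightarrow\OO((1-d)H)\longrightarrow V^\vee\otimes\OO
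\longrightarrow\TT^\vee\longrightarrow 0.
$$

\begin{lemma}\label{lift}
Let $M$ be an integral Weil divisor on $W'$ such that $-M-\Delta'$ is nef,
and let $0\le e<w$. Then the map
$$
\Wedge^eV^\vee\otimes H^0(W',\OO(M))\longrightarrow
H^0\big(W',\Wedge^e\TT^\vee\otimes\OO(M)\big)
$$
is surjective.
\end{lemma}
\begin{proof}
The bundle $\Wedge^e\TT^\vee$ has the Koszul resolution with terms
$\Wedge^{e-i}V^\vee\otimes\OO(-i(d-1)H)$, where $0\le i\le e$. It is locally
split, so it stays exact after tensoring with $\OO(M)$. By lemma
\ref{vanish} we have $H^i(W',\OO(M-i(d-1)H))=0$ for $1\le i\le e$, and the
statement follows.
\end{proof}

Put
$$
L=K_{W'}-(K_X+sH)|_{W'}\sim_{\QQ}-\Delta'-(s-b)H.
$$
Over the smooth locus of $W$, the quotient of $\TT$ by the tangent spaces to
the cone over $W$ is $N_{W/X}(-H)$. Its determinant is $\OO(L)$. This gives
a non-zero section of $\Wedge^s\TT^\vee\otimes\OO(L)$, which extends to $W'$
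by reflexivity. By lemma \ref{lift} it lifts to an element
$\xi\in\Wedge^sV^\vee\otimes H^0(W',\OO(L))$. In particular
$|L|\ne\emptyset$. Intersecting with $H^{w-1}$ we obtain $s=b$, $\Delta=0$
and $L\sim 0$. This proves (1), and we may regard $\xi$ as a non-zero
$s$-form on $V$.
\par
Contracting $\xi$ with the tautological line $\OO(-H)\subset V\otimes\OO$
gives a section $\tau$ of $\Wedge^{s-1}V^\vee\otimes\OO(H)$. This line is
tangent to the cone over $W$, so $\tau$ maps to zero in
$\Wedge^{s-1}\TT^\vee\otimes\OO(H)$. If $s=1$, then $\tau=0$. If $s\ge2$,
then $\tau$ is a section of the kernel
$\Wedge^{s-2}\TT^\vee\otimes\OO((2-d)H)$, and again $\tau=0$ by lemma
\ref{lift}, because $d\ge3$.
\par
Thus the cone over $W$ lies in the kernel of $\xi$, which has codimension at
least $s$ in $V$. So $W$ lies in a linear subspace $\Pi\subset\PP^n$ of
dimension $n-s=w+1$. The Gauss map of $X$ is finite, and the hyperplanes
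containing $\Pi$ form a $\PP^{s-1}$. Therefore $\Pi$ is transversal to $X$
outside a set of dimension at most $s-1\le w-2$. Hence $X\cap\Pi$ is a
normal irreducible hypersurface in $\Pi$, and it coincides with $W$. Being
klt and Gorenstein, $W$ has canonical singularities.
\end{proof}

\section{\bf Log canonical centres on very general hypersurfaces}
We call a hypersurface \emph{very general} if the coefficients of its
equation are algebraically independent over $\QQ$.

\begin{theorem}\label{codim}
Let $n\ge 64$ and let $X\subset\PP^n$ be a very general hypersurface of
degree $d$, where $3\le d\le n$. Let $(X,D)$ be an lc pair with
$$
D\sim_{\QQ}bH,\qquad b\le\frac n2-2n^{2/3}+1.
$$
Then every lc centre of $(X,D)$ has codimension at most $b$ in $X$.
\end{theorem}

The theorem will be deduced from propositions \ref{section} and \ref{count}.

\begin{subs}
Fix $d\ge 3$. For $u\ge1$ let $\FF_u$ be the affine space of forms
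$$
f=x_0^{d-1}z+\sum_{i=2}^dx_0^{d-i}q_i(x,z),\qquad x=(x_1,\dots,x_u),
$$
where $q_i$ is homogeneous of degree $i$. The hypersurface
$X_f=\{f=0\}\subset\PP^{u+1}$ is smooth at the point $P=\{x=z=0\}$. We work
in the chart $x_0=1$, so that $x_1,\dots,x_u$ are local coordinates on $X_f$
at $P$. The quadratic form $q_2(x,0)$ on the tangent space $T_PX_f$ is
denoted by $q(f)$.
\par
For $u=2k$ let $\II\subset\FF_u\times\Gr(k,u)$ be the set of pairs $(f,T)$
such that $q(f)$ is non-degenerate and $q(f)|_T=0$. It is defined and smooth
over $\ZZ[1/2]$.
\end{subs}

\begin{definition}
Let $f\in\FF_u(\CC)$ and let $T\subset T_PX_f$ be a subspace of codimension
$k$. The pair $(f,T)$ is \emph{$b$-admissible} if there are a form $g$,
non-zero in $\OO_{X_f,P}$, a rational number $\lambda>0$ with
$\lambda\deg g\le b$, and polynomials $h_1,\dots,h_k$ such that
\begin{enumerate}
\item $P\in\Nklt(X_f,\lambda\Div g)\subset\{h_1=\dots=h_k=0\}$ near $P$;
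\item $T$ is the common kernel of $dh_1,\dots,dh_k$ on $T_PX_f$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{section}
Let $m=2k+c$, where $k,c\ge1$ and
\begin{equation}\label{eq1}
\binom{c+2}{2}>m,\qquad\binom{c+2}{3}>m+k(k+c).
\end{equation}
Let $X\subset\PP^{m+1}$ be a very general hypersurface of degree $d$. Assume
that an lc pair $(X,D)$ with $D\sim_{\QQ}bH$ has an lc centre $W$ of
codimension at least $k$. Then for every $b'>b$ there is a $b'$-admissible
point of $\FF_{2k}\times\Gr(k,2k)$ whose Zariski closure over
$\overline\QQ$ contains $\II$.
\end{proposition}
\begin{proof}
A). \emph{Choice of coordinates.} Let $M$ be a general divisor of large
degree containing $W$, and put $D'=(1-\varepsilon)D+\delta M$ with rational
$0<\varepsilon\ll\delta\ll1$. Then $\Nklt(X,D')=W$. By the Lefschetz theorem
$D'=\lambda\Div g$ for a form $g$, and $\lambda\deg g\le b'$. Take a smooth
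point $P\in W$ and $k$ polynomials which vanish on $W$ and have independent
differentials on $T_PX$. Let $T_0$ be the kernel of these differentials.
\par
Move $P$ to the origin and take the linear part of the equation as the
coordinate $z$. This change depends on $2(m+1)$ parameters, and the space of
all forms of degree $d$ has dimension $\dim\FF_m+m+2$. So the new equation
$f_1\in\FF_m$ satisfies $\trdeg\QQ(f_1)\ge\dim\FF_m-m$. The quadratic forms
of corank greater than $c$ have codimension $\binom{c+2}2>m$. Hence $q(f_1)$
has rank at least $2k$. A further linear change, depending on $k(k+c)$
parameters, gives $T_0=\{x_1=\dots=x_k=0\}$. We obtain a $b'$-admissible
pair $(f_0,T_0)$ with
$$
\trdeg\QQ(f_0)\ge\dim\FF_m-m-k(k+c).
$$

Let $\Gamma$ be the group of substitutions
$$
x_0\mapsto x_0+\ell(x,z),\qquad x\mapsto\gamma x+\beta z,\qquad z\mapsto z,
$$
where $\ell$ is a linear form, $\beta\in\CC^m$, and $\gamma\in\GL_m$
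preserves $T_0$. This group is connected, acts on $\FF_m$, and preserves the
admissibility of the pairs $(\,\cdot\,,T_0)$. Translate $f_0$ by an element
of $\Gamma$ which is generic over a finitely generated field of definition
of all our data. Denote the result by $\widetilde f$ and its closure over
$\overline\QQ$ by $Y\subset\FF_m$. Then $Y$ is irreducible and
$\Gamma$-invariant, and
\begin{equation}\label{eq2}
\codim Y\le m+k(k+c)<\binom{c+2}3.
\end{equation}

B). \emph{Restriction to a linear section.} Put
$\zeta=(x_1,\dots,x_{2k},z)$ and $v=(x_{2k+1},\dots,x_m)$. Let
$\rho\colon\FF_m\to\FF_{2k}$ be the restriction to $v=0$. Put
$f=\rho(\widetilde f)$ and $T=T_0\cap\{v=0\}$. Then $f$ is generic over
$\overline\QQ$ in $Z=\overline{\rho(Y)}$.
\par
In the original coordinates the equations $v=0$ define $c$ general
hyperplanes through $P$. By Bertini's theorem the restriction of $(X,D')$ to
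their intersection is klt outside $W$. By inversion of adjunction it is not
klt at $P$. Hence $(f,T)$ is $b'$-admissible. Also $q(f)$ is non-degenerate,
since it is the restriction of a form of rank at least $2k$ to a general
subspace of dimension $2k$.
\par
C). \emph{The variety $Z$ is invariant under all translations of
$q_3,\dots,q_d$.} The argument of this step is modelled on one of J.~Draisma
\cite{Dr}. It is enough to show that the ideal of $Z$ is stable under
differentiation with respect to the coefficients of $q_3,\dots,q_d$. Assume
that it is not. Then there are a polynomial $\Phi$ vanishing on $Z$, an
index $i\ge3$ and a dense open set $Y^\circ\subset Y$ with the following
property. For $F\in Y^\circ$ the differential of $\Phi$ at $\rho(F)$ in the
direction of $q_i$ is a non-zero functional $\phi_F$ on the forms of degree
$i$ in $\zeta$.
\par
Suppose that $F\in Y^\circ$ and $F'=F+x_0^{d-i}h(v)\in Y$, where $h$ is a
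form of degree $i$ in $v$ only. Take $e\in\CC^c$, a linear form $l(\zeta)$
and $t\in\CC$. The substitution $v\mapsto v+t\,l(\zeta)e$ belongs to
$\Gamma$. Therefore $\Phi$ vanishes at both
$$
F|_{v=t\,l(\zeta)e}\qquad\text{and}\qquad
F'|_{v=t\,l(\zeta)e}=F|_{v=t\,l(\zeta)e}+t^ih(e)\,x_0^{d-i}l(\zeta)^i
$$
for all $t$. Comparing the coefficients of $t^i$ we get
$h(e)\phi_F(l^i)=0$. The powers $l^i$ span the forms of degree $i$, so
$h=0$.
\par
Thus the projection which forgets the monomials of $q_i$ involving only $v$
is injective on $Y^\circ$. Hence
$\codim Y\ge\binom{c+i-1}{i}\ge\binom{c+2}3$, contrary to \eqref{eq2}.
\par
D). \emph{Passage to isotropic subspaces.} The variety $Z$ is invariant
under the substitutions from $\Gamma$ which do not involve $v$. The
substitution $x_0\mapsto x_0+\ell(\zeta)$ adds $(d-1)z\ell$ to $q_2$.
Together with C) this shows that the condition $F\in Z$ depends only on
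$q(F)$. Since $Z$ is also invariant under the stabilizer of $T$ in
$\GL_{2k}$, the set
$$
\mathcal Z=\GL_{2k}\cdot(Z\times\{T\})\subset\FF_{2k}\times\Gr(k,2k)
$$
is closed and irreducible. The condition $(F,T')\in\mathcal Z$ depends only
on the $\GL_{2k}$-orbit of $(q(F),T')$.
\par
So the fibre of $\mathcal Z$ over $f$ is a non-empty closed
$\SO(q(f))$-invariant subset of the Grassmannian. It contains a fixed point
of a Borel subgroup, and such a point is an isotropic subspace. By Witt's
theorem the pairs consisting of a non-degenerate form and an isotropic
subspace of dimension $k$ make up one $\GL_{2k}$-orbit. Hence
$\II\subset\mathcal Z$. A generic translate of $(f,T)$ is $b'$-admissible
and is generic in $\mathcal Z$ over $\overline\QQ$.
\end{proof}

\begin{proposition}\label{count}
Let $u=2k$. Assume that the closure over $\overline\QQ$ of some
$b$-admissible point of $\FF_u\times\Gr(k,u)$ contains $\II$. Then for every
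integer $j\ge0$
\begin{equation}\label{eq3}
(j+1)(j+2)\cdots(j+u)\le ud\,(b+j+1)^u.
\end{equation}
\end{proposition}
\begin{proof}
Let $p$ be an odd prime and let $\kappa=\Fp$. Put
$$
S=\kappa[x_0,x,z],\qquad A=\kappa[x]/(x_1^p,\dots,x_u^p).
$$
For $f\in\FF_u(\kappa)$ we have $\OO_{X_f,P}/\mm^{[p]}=A$, and this gives a
map $S_a\to A$ on the forms of degree $a$. The \emph{leading form} of a
non-zero element of $A$ is its non-zero homogeneous component of least
degree. Let $\GG_a(f)\subset A$ be the span of the leading forms of elements
of the image of $S_a$. Its dimension is the rank of $S_a\to A$. The space
$\GG_{a+1}(f)$ contains $\GG_a(f)$ and all $x_i\GG_a(f)$.
\par
For a subspace $T=\{l_1=\dots=l_k=0\}$ of codimension $k$ put
$$
\xi_T=(l_1\cdots l_k)^{p-1}\in A.
$$
This element generates the annihilator of $(l_1,\dots,l_k)$, so up to a
scalar it depends only on $T$.
\par
We need two lemmas. The first one uses differentiation with respect to the
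point, as in \cite{EKL}.

\begin{lemma}\label{diff}
Fix $p$ and $a$. For $f$ in a dense open subset of $\FF_u(\kappa)$ the space
$\GG_a(f)$ is stable under all $\partial/\partial x_i$.
\end{lemma}
\begin{proof}
The ranks of the finitely many maps $S_a\to\OO_{X_f,P}/(\mm^e+\mm^{[p]})$
are lower semicontinuous in $f$. Take $f$ for which all of them are maximal.
For a point $Q\in X_f$ near $P$, the pair $(X_f,Q)$ is projectively
equivalent to some $(X_{f'},P)$. Hence the corresponding ranks at $Q$ are
constant near $P$, and the kernels form vector bundles.
\par
Let the image of $G\in S_a$ have leading form $\overline G$ of degree $e$.
Extend $G$ to a local section of the kernel bundle. In the coordinates
$t=(t_1,\dots,t_u)$ of $Q$ this is an element $G_t\in S_a[[t]]$ with $G_0=G$
and
$$
G_t(t+x)\in(x_1,\dots,x_u)^e+(x_1^p,\dots,x_u^p)\subset\kappa[[t,x]].
$$
Here forms are regarded as power series on $X_f$. Apply
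$\partial/\partial t_i$ and put $t=0$. We obtain a form $G'\in S_a$ with
$G'\equiv-\partial G/\partial x_i$ modulo $\mm^e+\mm^{[p]}$. The ideal
$\mm^{[p]}$ is stable under derivations. So
$\partial\overline G/\partial x_i$ is either zero or the leading form of
$-G'$.
\end{proof}

\begin{lemma}\label{ballot}
Assume that $q(f)$ is non-degenerate, that $\GG_a(f)$ is stable under all
$\partial/\partial x_i$, and that $\xi_T\in\GG_a(f)$ for every isotropic
subspace $T$ of dimension $k$. Then $\dim\GG_{a+p}(f)\ge p^u/u$.
\end{lemma}
\begin{proof}
Choose linear coordinates $x_1,\dots,x_k,y_1,\dots,y_k$ with
$q(f)=\sum x_iy_i$. Put $\xi=(x_1\cdots x_k)^{p-1}$ and
$\partial_i=\partial/\partial x_i$. For every skew-symmetric matrix $M$ the
subspace $\{x+My=0\}$ is isotropic, so $\xi(x+My)\in\GG_a(f)$.
Differentiation with respect to the entry $M_{ij}$, $i<j$, acts on this
element as $L_{ij}=y_j\partial_i-y_i\partial_j$. Therefore $\GG_{a+p}(f)$
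contains all elements
\begin{equation}\label{eq4}
y_1^{\beta_1}\prod_i\partial_i^{\gamma_i}\prod_{i<j}L_{ij}^{\nu_{ij}}\,\xi,
\qquad 0\le\beta_1<p.
\end{equation}

Call a tuple $(\mu,\beta)\in\{0,\dots,p-1\}^{2k}$ \emph{good} if
$$
\sum_{i=1}^l(\mu_i-\beta_{i+1})\ge0\qquad\text{for }l=1,\dots,k-1.
$$
For a good tuple we can choose, successively for $j=2,\dots,k$, integers
$\nu_{ij}\ge0$ such that $\sum_{i<j}\nu_{ij}=\beta_j$ and all the numbers
$\gamma_i=\mu_i-\sum_{j>i}\nu_{ij}$ are non-negative. Give $x_i$ the weight
$0$ and $y_j$ the weight $j$. Then the component of highest weight of
\eqref{eq4} is
$$
y^\beta\prod_i\partial_i^{\mu_i}\xi=
\prod_i\frac{(p-1)!}{(p-1-\mu_i)!}\,x_i^{p-1-\mu_i}y_i^{\beta_i}\ne0.
$$
Different good tuples give different monomials. So the corresponding
elements \eqref{eq4} are linearly independent.
\par
It remains to count the good tuples. For $k=1$ all tuples are good. Let
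$k\ge2$. By symmetry, at least half of all tuples satisfy the inequality
with $l=k-1$. Each of these becomes good after a cyclic permutation of the
$k-1$ pairs $(\mu_i,\beta_{i+1})$: as in the classical cycle lemma, start
just after a place where the partial sum is least. So there are at least
$p^{2k}/(2k)$ good tuples.
\end{proof}

Now fix $\varepsilon>0$ and put $a=\lfloor(b+\varepsilon)p\rfloor$. In the
data of the given admissible point we may decrease $\lambda$ to the log
canonical threshold at $P$. Apply lemma \ref{modp}, with
$\varepsilon/\max\deg h_i$ in place of $\varepsilon$. We get a ring $R$,
which we enlarge so that it contains $1/2$ and the $dh_i$ stay independent
under specialization, and a morphism
$$
\Spec R\longrightarrow(\FF_u\times\Gr(k,u))_{\ZZ[1/2]}.
$$
Let $I$ be its image. For every $\kappa$-point $(f,T)$ of $I$ there is
$G\in S_a$ whose class in $A$ is non-zero and is annihilated by
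$h_1,\dots,h_k$. Complete the $h_i$ to local coordinates by linear forms
$y_1,\dots,y_k$. Then $G=(h_1\cdots h_k)^{p-1}\psi(y)$ in $A$. Hence
\begin{equation}\label{eq5}
\xi_T\,\psi_0(y)\in\GG_a(f),
\end{equation}
where $\psi_0$ is a non-zero form with all exponents less than $p$.
\par
The set $I$ is constructible. Its closure $\overline I$ contains $\II$ in
characteristic zero by assumption, and then over $\ZZ[1/2]$ by flatness. In
particular the irreducible scheme $\overline I$ dominates
$(\FF_u)_{\ZZ[1/2]}$. Over a dense open subset of $(\FF_u)_{\ZZ[1/2]}$ the
fibres of $I$ are dense in the fibres of $\overline I$, and this subset has
points in every large characteristic.
\par
So let $p$ be large and let $f\in\FF_u(\kappa)$ be general. By lemma
\ref{diff} we may differentiate \eqref{eq5} along $T$. This gives
$\xi_T\in\GG_a(f)$ whenever $(f,T)\in I$. The condition $\xi_T\in\GG_a(f)$
is closed in $T$, so it holds for all isotropic $T$. By lemma \ref{ballot}
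there are at least $p^u/u$ forms $G_i\in S_{a+p}$ which are linearly
independent in $A$.
\par
By Nakayama's lemma the $G_i$ are part of a basis of the free module
$\kappa[[x]]$ over $\kappa[[x_1^p,\dots,x_u^p]]$. Therefore the products
$G_i\cdot(x^\alpha)^p$ with $|\alpha|\le j$ are linearly independent
functions on $X_f$. They have degree at most $a+(j+1)p$. Since
$\dim(S/f)_e=\dim S_e-\dim S_{e-d}\le d\binom{e+u}u$, we obtain
$$
\frac{p^u}u\binom{j+u}u\le d\binom{a+(j+1)p+u}u.
$$
Divide by $p^u$, let $p\to\infty$, and then let $\varepsilon\to0$. This
gives \eqref{eq3}.
\end{proof}

\begin{proof}[Proof of theorem \ref{codim}]
Put $m=n-1$ and $t=n^{1/3}\ge4$. Choose an integer $c\equiv m\pmod 2$ with
$1.2\,t^2\le c<1.2\,t^2+2$, and put $u=2k=m-c$. Then $n/2<u<n$. Conditions
\eqref{eq1} hold, because
$$
\frac{c^2}2\ge0.72\,tn>m,\qquad
\frac{c^3}6\ge0.288\,n^2>n+\frac{n^2}4>m+k(k+c).
$$

Assume that $(X,D)$ has an lc centre of codimension at least $k$. By
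propositions \ref{section} and \ref{count}, inequality \eqref{eq3} holds
with any $b'>b$, and hence with $b$. Choose an integer $j\ge0$ such that
$\sigma=j+(u+1)/2$ satisfies $ut/4\le\sigma<ut/4+1$. In particular
$\sigma\ge u$. We have $\log(1-x)\ge-4x/3$ for $0\le x\le1/4$, and
$\sum_{i=1}^k(i-\frac12)^2\le u^3/24$. Therefore
$$
(j+1)\cdots(j+u)=\prod_{i=1}^k\Big(\sigma^2-\big(i-\tfrac12\big)^2\Big)\ge
\sigma^u\exp\Big(-\frac{u^3}{18\sigma^2}\Big).
$$
Take the $u$-th root of \eqref{eq3} and use $e^{-x}\ge1-x$. We get
$$
b\ge\frac{u+1}2-1-\frac{u^2}{18\sigma}-\frac{\sigma\log(ud)}u.
$$
Here $(u+1)/2>n/2-0.6\,t^2-1$ and $u^2/(18\sigma)\le2t^2/9$. Also
$\log(ud)\le6\log t\le2.1\,t$, so the last fraction is at most
$0.525\,t^2+1$. Thus
$$
b>\frac n2-1.35\,t^2-3>\frac n2-2t^2+1,
$$
contrary to the hypothesis.
\par
So every lc centre has codimension less than $k<m/2$. By theorem \ref{large}
every minimal lc centre has codimension at most $b$. Every lc centre
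contains a minimal one, and the theorem follows.
\end{proof}

\section{\bf Coregularity of general hypersurfaces}

\begin{theorem}\label{main}
Let $n/2+2n^{2/3}\le d\le n$. There is a non-empty Zariski open set of
smooth hypersurfaces $X\subset\PP^n$ of degree $d$ with the following
properties:
\begin{enumerate}
\item every lc centre of every $\QQ$-complement on $X$ has dimension at
least $d-2$;
\item every such centre of dimension $d-2$ is a linear section
$X\cap\PP^{d-1}$ with canonical singularities;
\item $\coreg X=d-2$ and $\reg X=n-d$, and these values are attained by a
$1$-complement.
\end{enumerate}
\end{theorem}
\begin{proof}
The hypothesis implies $n\ge64$. Put $r=n+1-d$. Then $-K_X\sim rH$ and
$r\le n/2-2n^{2/3}+1$. Let $B$ be the set of forms defining smooth
hypersurfaces for which (1) fails. By theorem \ref{bounded} such a
hypersurface has an $N$-complement with an lc centre of dimension less than
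$d-2$, where $N$ depends only on $n$.
\par
The pairs $(X,\frac1NG)$ with $G\in|-NK_X|$ form a family of finite type.
Stratify its base so that over each stratum there is a simultaneous log
resolution. We see that the lc pairs with an lc centre of dimension less
than $d-2$ form a constructible subset. By Chevalley's theorem $B$ is
constructible. By theorem \ref{codim} with $b=r$, it contains no form with
algebraically independent coefficients. Such forms are Zariski dense, so $B$
lies in a proper closed subset. This proves (1).
\par
By (1), an lc centre of dimension $d-2$ is minimal. Its codimension is
$r<d-2$. So (2) follows from theorem \ref{large}.
\par
By (1) and remark \ref{rem1} we have $\coreg X\ge d-2$. The sum of $r$
general hyperplane sections is a $1$-complement with simple normal
crossings, and its smallest stratum has dimension $n-1-r=d-2$. This proves
(3).
\end{proof}

\begin{remark}
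It is asked in \cite{ALP} whether the regularity of a smooth Fano variety is
always attained by a $1$-complement. For the hypersurfaces of theorem
\ref{main} the answer is positive.
\end{remark}

The formula $\coreg X=d-2$ fails when $n$ is very large compared with $d$.

\begin{example}\label{ex}
Let $d\ge3$, put $r=n+1-d$, and assume that $dr\ge\binom{2d-1}d$. Let us
show that a general $X=\{F=0\}$ has coregularity $0$.
\par
By \cite[th\'eor\`eme 2.1]{DM} the scheme of $(d-1)$-planes on $X$ is
non-empty and smooth of the expected dimension. So the map
$\iota\mapsto F\circ\iota$, from linear maps $\CC^d\to\CC^{n+1}$ to forms of
degree $d$ on $\CC^d$, is submersive at some point of its zero fibre. Its
image is a cone containing a neighbourhood of zero, so the map is
surjective. Thus there is a $(d-1)$-plane $\Pi$ with
$F|_\Pi=t_1\cdots t_d$.
\par
Let $h_1,\dots,h_r$ be general linear forms vanishing on $\Pi$. The divisor
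$D=\Div(h_1\cdots h_r)$ on $X$ is lc near $\Pi$ by inversion of adjunction,
and elsewhere by Bertini's theorem. So it is a $1$-complement. At a
coordinate point of $\Pi$ the equation of $X$ is
$t_1\cdots t_{d-1}+\sum a_ih_i$, where we may assume that $a_1$ is a unit.
Then $t_1,\dots,t_{d-1},h_2,\dots,h_r$ are local coordinates on $X$, and $D$
is given by
$$
h_2\cdots h_r\Big(t_1\cdots t_{d-1}+\sum_{i\ge2}a_ih_i\Big)=0.
$$
A monomial valuation has log discrepancy $0$ as soon as the weight of each
$h_i$ exceeds the sum of the weights of $t_1,\dots,t_{d-1}$. These weights
fill an open cone, so $\coreg(X,D)=0$.
\end{example}

\begin{subs}\label{open}
We do not determine the coregularity in the range between theorem \ref{main}
and example \ref{ex}. Both parts of the proof stop near $d=n/2$. The Koszul
complex of \S 2 must be shorter than the dimension of the centre. Inequality
\eqref{eq3} holds automatically for $b\ge(u-1)/2$, by the inequality between
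the arithmetic and geometric means. It would be interesting to find, for a
given $d$, the least $n$ for which a general hypersurface has coregularity
less than $d-2$.
\end{subs}

\end{document}
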